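# A short proof of the classification of simple bounded weight modules over current algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Britten, Lau and Lemire proved that the simple $\mathfrak g\otimes S$-modules with bounded weight multiplicities are the tensor products of simple bounded evaluation modules at distinct points, with at most one infinite-dimensional factor. We give a short proof that uses no root-system combinatorics and no structure theory of weight modules. Both difficult parts of the theorem follow from one identity, $(e\otimes s)^n(e\otimes t)^n=0$, for a single root vector $e$.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra over $k$, with Cartan subalgebra $\mathfrak h$. Let $S$ be a commutative, associative, unital $k$-algebra and put $L=\mathfrak g\otimes S$. We write $x_s=x\otimes s$, so that $[x_s,y_t]=[x,y]_{st}$, and we identify $\mathfrak g$ with $\mathfrak g\otimes1$.

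A module $V$ over $\mathfrak g$ or $L$ is *admissible* if it is the direct sum of its $\mathfrak h$-weight spaces $V_\lambda$ and $\sup_\lambda\dim V_\lambda<\infty$.

Let $X$ be the set of ideals $M\subset S$ with $S/M=k$, and let $s(M)\in k$ be the residue of $s$ modulo $M$. If $S$ is of finite type, then $X=\operatorname{Max}S$ by the Nullstellensatz. For distinct $M_1,\dots,M_r\in X$ and $\mathfrak g$-modules $W_1,\dots,W_r$, the *evaluation module* $V(\underline M,\underline W)$ is the pullback of $W_1\otimes\dots\otimes W_r$ along

$$L\longrightarrow\mathfrak g^{\oplus r},\qquad x_s\longmapsto\bigl(s(M_1)x,\dots,s(M_r)x\bigr).$$

This map is onto by the Chinese remainder theorem. For $r=0$ we get the trivial module.

**Theorem.**

1. *Every simple admissible $L$-module is isomorphic to some $V(\underline M,\underline W)$ in which all $W_i$ are simple and admissible, and at most one is infinite dimensional.*
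2. *If the $W_i$ are any simple $\mathfrak g$-modules, then $V(\underline M,\underline W)$ is simple. It is admissible if and only if all $W_i$ are admissible and at most one is infinite dimensional.*
3. *The isomorphism classes of simple admissible $L$-modules are in natural bijection with the functions $\Psi$ from $X$ to the isomorphism classes of simple admissible $\mathfrak g$-modules such that $\Psi(M)$ is trivial for all but finitely many $M$ and infinite dimensional for at most one $M$.*

### Previous work

For $S$ of finite type, this is the main theorem of Britten, Lau and Lemire [BLL, Theorem 4.6]. It reduces the classification to the case $S=k$, settled by Mathieu [M]. The condition that at most one factor be infinite dimensional appears earlier, for loop modules built from highest weight modules, in work of Dimitrov and Grantcharov [DG].

Lau [L] uses the theorem as an input to classify all simple $L$-modules with finite weight multiplicities. Calixto, Futorny and Rocha [CFR] treat superalgebras, adapting arguments of [BLL] and again dividing the roots into injective and locally nilpotent ones. I know of no previous proof of the full theorem other than that of [BLL].

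### What is new

The contribution is the proof, and specifically Lemma 1 and its two uses. The lemma says that if $st=0$ and $t^2=ct$ with $c\in k$, then $e_s^ne_t^n$ kills a given admissible module for a suitable $n$. Combined with a standard conjugation argument (Lemma 2), it replaces three separate parts of the original proof.

| Task | In [BLL] | Here |
|---|---|---|
| Nilpotents act trivially | A six-step argument treating $\mathfrak n_+$, $\mathfrak n_-$ and $\mathfrak h$ separately, ending in an $\mathfrak{sl}_2$ computation (4.4) | The case $c=0$ |
| At most one factor is infinite dimensional | Structure theory of weight modules, including [F] and [BBL], followed by root-system combinatorics (3.8–3.13) | The case $c=1$ |
| The module is a tensor product | A factorization theorem for infinite-dimensional weight modules (3.2–3.4) | Only finite-dimensional factors need to be split off |

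The proof does not require $S$ to be of finite type.

Some ingredients are borrowed. Step 1 below condenses the argument of [BLL, 4.1–4.3]. The use of a square-zero ideal and of the elements $h_t,e,e_t$ comes from [BLL, 4.4]. For $c=0$, the derivation formula in Lemma 1 is the one behind the Kleinecke–Shirokov theorem [K]. The uniqueness argument in Section 5 is the usual one for evaluation modules.

No result of these papers is assumed. Beyond textbook algebra we use only Quillen's form of Schur's lemma [Q]: *a simple module over a finite-dimensional Lie algebra over $k$ has only scalar endomorphisms.* Part (1) needs this only for finite-dimensional modules.

## 2. Two standard facts

**(A)** *If an ideal of a Lie algebra kills a nonzero vector of a simple module, then it kills the module.*

Indeed, the vectors killed by an ideal form a submodule.

**(B)** *Let $\mathfrak a,\mathfrak b$ be finite-dimensional Lie algebras and $W$ a simple $\mathfrak a$-module. For a $\mathfrak b$-module $Y$, the $(\mathfrak a\oplus\mathfrak b)$-module $W\otimes Y$ is simple if and only if $Y$ is. Every simple $(\mathfrak a\oplus\mathfrak b)$-module $V$ that contains $W$ as an $\mathfrak a$-submodule has this form.*

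Since $\operatorname{End}_{\mathfrak a}W=k$, the Jacobson density theorem shows that a submodule containing $\sum w_i\otimes y_i$, with the $w_i$ linearly independent, contains every $W\otimes y_i$. So the submodules of $W\otimes Y$ are the spaces $W\otimes Y'$ with $Y'$ a submodule of $Y$. This proves the first claim.

For the second, the evaluation map $W\otimes\operatorname{Hom}_{\mathfrak a}(W,V)\to V$ is nonzero, hence onto. Its kernel has the form $W\otimes Y'$. Every map in $Y'$ vanishes on $W$, so $Y'=0$.

## 3. Two lemmas

Fix a root $\alpha$, a nonzero root vector $e$ for $\alpha$, and $h\in\mathfrak h$ with $[h,e]=e$.

**Lemma 1.** *Let $V$ be an admissible $L$-module with all $\dim V_\lambda\le d$, and put $n=d^2$. If $s,t\in S$ satisfy $st=0$ and $t^2=ct$ with $c\in k$, then*

$$e_s^{\,n}e_t^{\,n}V=0.$$

*Proof.* Let $D$ be the derivation $[h_t,\,\cdot\,]$ of $U(L)$. The elements $e,e_s,e_t$ commute, and

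$$De=e_t,\qquad De_s=0,\qquad De_t=ce_t.$$

By the Leibniz rule,

$$(D-qc)\bigl(e^pe_t^{\,q}\bigr)=p\,e^{p-1}e_t^{\,q+1}\qquad(p,q\ge0),$$

where the right side is $0$ if $p=0$. Put $P_m=(D-(m-1)c)\cdots(D-c)D$, with $P_0=\mathrm{id}$. Then $P_m$ sends $e^m$ to $m!\,e_t^{\,m}$, kills $e^j$ for $j<m$, and commutes with multiplication by $e_s$.

Fix $\lambda$. The $n+1$ monomials $e_s^{\,n-j}e^j$, for $0\le j\le n$, map $V_\lambda$ to $V_{\lambda+n\alpha}$. The space of linear maps between these weight spaces has dimension at most $n$. Hence, for some $m\le n$ and $a_j\in k$, the element

$$u=e_s^{\,n-m}e^m+\sum_{j<m}a_j\,e_s^{\,n-j}e^j$$

kills $V_\lambda$. Since $h_t$ preserves $V_\lambda$, the annihilator of $V_\lambda$ in $U(L)$ is stable under $D$. Therefore $P_mu=m!\,e_s^{\,n-m}e_t^{\,m}$ kills $V_\lambda$, and so does its multiple $e_s^{\,n}e_t^{\,n}$. This holds for every $\lambda$. ∎

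**Lemma 2.** *Let $N\ge1$.*

*(a) If $t\in S$ and $e_t^N$ kills an $L$-module $Y$, then $\mathfrak g$ has a basis of elements $x$ with $x_t^NY=0$.*

*(b) If $e^N$ kills a nonzero $\mathfrak g$-module $Y$, then $Y$ has a finite-dimensional simple submodule.*

*Proof.* (a) Let $C$ be the span of $\{x\in\mathfrak g: x_t^NY=0\}$, and let $y\in\mathfrak g$ be any root vector. The derivation $\operatorname{ad}y$ of $U(L)$ is locally nilpotent and preserves every two-sided ideal. So $\sigma=\exp(\operatorname{ad}y)$ is an automorphism of $U(L)$ that preserves the annihilator of $Y$.

Since $\sigma(x_t^N)=(\sigma x)_t^N$, the space $C$ is stable under $\sigma$. On $\mathfrak g$, the operator $\operatorname{ad}y=\log\sigma$ is a polynomial in $\sigma$, so it also preserves $C$. Root vectors generate $\mathfrak g$, so $C$ is an ideal. It contains $e$, hence $C=\mathfrak g$.

(b) Take the basis given by (a) for $S=k$ and $t=1$. A Poincaré–Birkhoff–Witt monomial in this basis kills $Y$ unless all its exponents are less than $N$. So every cyclic submodule of $Y$ is finite dimensional, and a nonzero one contains a simple submodule. ∎

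## 4. Proof of part (1)

Let $V$ be a simple admissible $L$-module, and take $n$ as in Lemma 1. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the subspace

$$I=\{s\in S:(\mathfrak g\otimes s)V=0\}$$

is an ideal of $S$. Put $A=S/I$. Then $V$ is a simple admissible $\mathfrak g\otimes A$-module, and the lemmas apply with $A$ in place of $S$.

**Step 1: $A$ is finite dimensional.** The action of $L$ changes weights only by roots or by $0$. It therefore maps each finite-dimensional subspace of $V$ into a finite-dimensional subspace. Choose $0\ne v\in V$ and put $Z=kv+Lv$. Then $Z$ and $LZ$ are finite dimensional. The subspace

$$J=\{s\in S:(\mathfrak g\otimes s)Z=0\}$$

is the kernel of a linear map $S\to\operatorname{Hom}_k(\mathfrak g\otimes Z,LZ)$, so it has finite codimension.

Since $\mathfrak g\otimes J$ kills both $v$ and $Lv$, the ideal $\mathfrak g\otimes JS=[\mathfrak g\otimes J,L]$ kills $v$. By (A) it kills $V$. Thus $J\subseteq I$, and $\dim A<\infty$.

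**Step 2: $A$ is reduced.** Suppose $a\in A$ and $a^2=0$. Every $t\in aA$ has $t^2=0$, so Lemma 1 with $s=t$ and $c=0$ gives $e_t^{2n}V=0$. By Lemma 2(a), the finite-dimensional abelian ideal $\mathfrak g\otimes aA$ has a basis of elements that act nilpotently on $V$. Finitely many commuting nilpotent operators kill a common nonzero vector. By (A), $\mathfrak g\otimes aA$ kills $V$, so $a=0$ by the definition of $I$.

It follows that $A\cong k^r$. The quotient map $S\to A$ is then $s\mapsto(s(M_1),\dots,s(M_r))$ for distinct $M_i\in X$. So $L$ acts through the evaluation map onto

$$\mathfrak g\otimes A=\mathfrak g_1\oplus\dots\oplus\mathfrak g_r,\qquad \mathfrak g_i=\mathfrak g.$$

If $r=0$, then $V$ is trivial and we are done.

**Step 3: splitting off finite-dimensional factors.** Let $E_i$ be the copy of $e$ in $\mathfrak g_i$. Lemma 1, applied to two distinct primitive idempotents of $A$ with $c=1$, gives

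$$E_i^nE_j^nV=0\qquad(i\ne j).\tag{$*$}$$

Suppose $r\ge2$. Either $E_1^n$ kills $V$, or $E_1^nV$ is a nonzero $\mathfrak g_2$-submodule killed by $E_2^n$. By Lemma 2(b), $V$ contains a finite-dimensional simple $\mathfrak g_i$-module $W_i$ for $i=1$ or $i=2$. By (B), $V\cong W_i\otimes V'$, where $V'$ is a simple module over the other $r-1$ summands.

The relations $(*)$ for those summands hold on $V'$, so we can repeat the argument until one summand remains. We obtain

$$V\cong W_1\otimes\dots\otimes W_r,$$

where each $W_i$ is a simple $\mathfrak g_i$-module and the $r-1$ factors that were split off are finite dimensional, hence admissible.

It remains to check that the remaining factor $W$ is admissible. As a $\mathfrak g$-module, $V\cong W\otimes F$ with $F$ finite dimensional. Choose a nonzero weight vector $f\in F$, of weight $\mu$. Then $W\otimes f$ is an $\mathfrak h$-submodule of $V$, so it is the sum of its weight spaces. Hence so is $W$, and the inclusion $W_\lambda\otimes f\subseteq V_{\lambda+\mu}$ bounds its multiplicities. ∎

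## 5. Proof of parts (2) and (3)

Consider $V(\underline M,\underline W)$ with all $W_i$ simple. Define its *label* $\Psi$ by $\Psi(M_i)=[W_i]$, and let $\Psi(M)$ be the class of the trivial module for every other $M\in X$. We claim that two such modules are isomorphic if and only if their labels agree.

Equal labels give isomorphic modules, because we may reorder the pairs $(M_i,W_i)$ and delete trivial factors. Conversely, suppose that modules with labels $\Psi$ and $\Psi'$ are isomorphic, and fix $M\in X$. Choose $s\in S$ with $s(M)=1$ that vanishes at every other point occurring in either module. Through the operators $x_s$, for $x\in\mathfrak g$, the two modules become nonzero direct sums of copies of the simple $\mathfrak g$-modules $\Psi(M)$ and $\Psi'(M)$, respectively. The isomorphism intertwines these operators, so $\Psi(M)=\Psi'(M)$. This proves the claim.

For (2), the module $V(\underline M,\underline W)$ is simple by repeated use of (B) and the surjectivity of $L\to\mathfrak g^{\oplus r}$. If it is admissible, then part (1) and the claim show that all $W_i$ are admissible and at most one is infinite dimensional.

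Conversely, under these conditions its restriction to $\mathfrak g$ is $W\otimes F$, with $W$ admissible and $F$ finite dimensional. This is a sum of weight spaces, and

$$\dim(W\otimes F)_\lambda=\sum_\mu\dim W_{\lambda-\mu}\,\dim F_\mu\le\dim F\cdot\sup_\nu\dim W_\nu .$$

So it is admissible, which proves (2).

By (1), (2) and the claim, sending a module to its label is the bijection in (3). ∎
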